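# A short exact proof that norm maximization is W[1]-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knauer, König and Werner proved that maximizing $\|x\|_p^p$ over a symmetric polytope given by inequalities is W[1]-hard in the dimension for every integer $p\ge2$, and fixed-parameter tractable for $p=1$. We give a one-page proof that uses no rounding and no error estimates. The pigeonhole principle supplies integer vectors of equal norm to represent the vertices of a graph. The convex hull of the edges is then the only gadget needed, and correctness is the equality case of Jensen's inequality. In a separate section we extend the construction to every rational $p>1$ and obtain hardness of approximation.

## 1. Introduction

For a fixed $p$, consider the following problem.

> **Normmax$_p$.**
> *Input:* a centrally symmetric polytope $P\subseteq\mathbb R^d$, given by rational linear inequalities, and $\gamma\in\mathbb Q$.
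> *Parameter:* $d$.
> *Question:* is $\max_{x\in P}\|x\|_p^p\ge\gamma$?

**Theorem 1** (Knauer, König and Werner [10, Theorem 1.2]). *Normmax$_1$ is fixed-parameter tractable. For every integer $p\ge 2$, Normmax$_p$ is W[1]-hard.*

### Previous work

Mangasarian and Shiau [11] proved that norm maximization is NP-hard for every integer $p\ge1$. Bodlaender, Gritzmann, Klee and van Leeuwen [2] showed that it remains so for parallelotopes.

The hardness proof in [10] reduces from Clique. It inscribes a polygon in the planar $\ell_p$ unit circle, takes a product of $k$ copies, and cuts off forbidden pairs of vertices with inequalities built from tangent lines. The polygon has irrational vertices, so it must be rounded. Most of the proof shows that the reduction survives this rounding. Its seven lemmas control the spacing of the points, the depth of the cuts, convex position after rounding, and the norms of the points that survive the cuts. (We refer throughout to the arXiv version.)

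I know of no other published proof of Theorem 1, but two recent lines of work are close.

* Herrmann [8] gives a short W[1]-hardness proof for integer quadratic programming. It uses secants of a parabola to select vertices and tangents to exclude pairs. Its objective $\sum_i(y_i-x_i^2)$ is not a power of a norm and its feasible region is not symmetric, so deducing Theorem 1 would take further steps.
* Das et al. [5] prove W[1]-hardness for zonotopes given by generators, for every rational $p>1$. They combine an interpolation lemma, a perturbation argument and a transfer from $p=2$ to general $p$. For concurrent results, see [6] and the account in [5, §1.2]. This is a different input model, since a zonotope can have exponentially more facets than generators.

### What is new

The contribution is the reduction in Section 2, which differs from [10] in two ways.

1. **Vertices are represented exactly.** In dimension $p+1$, counting gives any desired number of small integer vectors with the same $p$-norm. There is then nothing to round.
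2. **One convex hull replaces all the gadgets.** We take the convex hull of the allowed pairs instead of cutting off the forbidden ones. This selects vertices, makes them distinct and enforces adjacency. No tangents or cut depths are needed.

The argument is the same for all integers $p\ge2$. It also gives slightly more than Theorem 1: the hard polytopes are *unconditional*, that is, invariant under changing the sign of any coordinate.

The use of $k$ blocks of coordinates and of strict convexity comes from [10]. Finding a sphere with many lattice points by counting is Behrend's idea [1]. Replacing a relation by its convex hull is the basic linear programming relaxation of constraint satisfaction; see [3, §3.2] for a version in which the domain is embedded in Euclidean space.

The proof of Theorem 1 uses two outside results:

* Linear programming is solvable in polynomial time [9].
* Clique, the problem of deciding whether a simple graph has $k$ pairwise adjacent vertices, is W[1]-hard with parameter $k$ [7].

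## 2. Proof of Theorem 1

For $p=1$ we have
$$\max_{x\in P}\|x\|_1=\max_{\sigma\in\{-1,1\}^d}\ \max_{x\in P}\ \sigma^{\mathsf T}x,$$
so it suffices to solve $2^d$ linear programs. This is the argument of [10].

Now fix an integer $p\ge2$ and put $m=p+1$. For a vector $x$ of any length, write $F(x)=\|x\|_p^p$, and let $|x|$ be the vector of absolute values of its entries. The function $F$ is strictly convex and is additive over blocks of coordinates.

Let $(G,k)$ be an instance of Clique with $n$ vertices. We may assume that $2\le k\le n$ and that $G$ has an edge, since all other instances are trivial.

**Construction.** The grid $\{1,\dots,mn\}^m$ has $(mn)^{p+1}$ points. On it, $F$ takes integer values between $1$ and $m(mn)^p$. Hence some value $R$ is taken at least
$$\frac{(mn)^{p+1}}{m(mn)^p}=n$$
times. Identify the vertices of $G$ with $n$ distinct grid points at which $F=R$. Define
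$$
\begin{aligned}
T&=\{(a,b)\in\mathbb R^m\times\mathbb R^m:\ |a|\text{ and }|b|\text{ are adjacent vertices of }G\},\\
K&=\operatorname{conv}T,\\
P&=\{(x_1,\dots,x_k)\in(\mathbb R^m)^k:\ (x_i,x_j)\in K\text{ for all }i<j\}.
\end{aligned}
\tag{1}
$$
The set $T$ is finite and invariant under sign changes of coordinates. So $P$ is an unconditional polytope, and in particular $P=-P$. The reduction outputs $P$ and $\gamma=kR$. The new parameter is $d=(p+1)k$.

**Correctness.** We have $F=2R$ on $T$. By strict convexity, $F<2R$ on $K\setminus T$. Therefore every $x\in P$ satisfies
$$
F(x)=\frac1{k-1}\sum_{i<j}F(x_i,x_j)\ \le\ \frac1{k-1}\binom k2\,2R\ =\ kR,
$$
with equality if and only if $(x_i,x_j)\in T$ for all $i<j$.

Thus, if $F(x)\ge kR$ for some $x\in P$, then $|x_1|,\dots,|x_k|$ are pairwise adjacent vertices. They are distinct because $G$ has no loops, so they form a $k$-clique. Conversely, a clique $v_1,\dots,v_k$ gives a point $(v_1,\dots,v_k)\in P$ at which $F=kR$.

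**Running time.** Recall that $m$ is a constant. We find $R$ and the $n$ grid points by listing the grid. The set $T$ has at most $4^mn^2$ points, each with $O(\log n)$ bits. It remains to describe $K$ by inequalities. This is a convex hull computation in constant dimension, and brute force suffices.

Indeed, $T$ contains all sign changes of a vector whose entries are at least $1$, so $K\supseteq[-1,1]^{2m}$. Every facet inequality of $K$ can therefore be written as $c^{\mathsf T}z\le1$, and it is tight at $2m$ linearly independent points of $T$. For each set of $2m$ linearly independent points $t\in T$, solve the equations $c^{\mathsf T}t=1$ for $c$. Keep the inequality $c^{\mathsf T}z\le 1$ if it holds on all of $T$. The inequalities kept are valid for $K$ and include all its facets, so they describe $K$.

This requires solving at most $|T|^{2m}$ linear systems of constant size. Writing the resulting inequalities once for each pair $i<j$ describes $P$. The reduction thus runs in polynomial time, and Theorem 1 follows. ∎

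## 3. Consequences and an extension

Nothing in this section is needed for Theorem 1. Below, $L$ denotes the input length and $f$ an arbitrary computable function.

Under the Exponential Time Hypothesis (ETH), Clique has no $f(k)\,n^{o(k)}$ algorithm [4]. Our reduction has $d=O(k)$ and $L=n^{O(1)}$ for fixed $p$. So under ETH, Normmax$_p$ has no $f(d)\,L^{o(d)}$ algorithm for any integer $p\geq2$. This recovers the running time lower bound noted in [10].

The instances of Section 2 are larger than those of [10]. They have dimension $(p+1)k$ and $n^{O(p)}$ inequalities, compared with $2k$ and $O(k^2n^2)$. Since $p$ is fixed, this affects neither Theorem 1 nor the ETH bound.

At the cost of one calculus estimate, construction (1) also works in dimension $2k$ and for non-integer exponents, including $1<p<2$. The same estimate gives the lower bound for approximation in [10, Theorem 1.3]. Following [10], for $\beta\in\mathbb N$ we call $\bar x\in P$ a *$\beta$-approximation* if $F(\bar x)\ge(1-1/\beta)^p\max_PF$.

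**Theorem 2.** *Fix a rational $p>1$. The following hold even for unconditional polytopes.*

1. *Normmax$_p$ is W[1]-hard, by a polynomial-time reduction from Clique with $d=2k$. Under ETH it has no $f(d)\,L^{o(d)}$ algorithm.*
2. *Unless FPT = W[1], no algorithm computes a $\beta$-approximation in time $f(d)\operatorname{poly}(\beta,L)$.*

**Proof.** Let $G$ have vertices $1,\dots,n$ and at least one edge, and let $2\le k\le n$. Put
$$r=\lceil p\rceil,\qquad R=2n^r,\qquad \eta=\frac{p-1}{2^{r+2}\,n}<1.$$

*The estimate.* Let $\varphi(s)=|s|^p$ and $D(a,b)=\varphi(a)-\varphi(b)-\varphi'(b)(a-b)$. By convexity, $D\ge0$. We claim that
$$
D(a,b)\ge\eta\qquad\text{if } 1\le|a|\le n,\quad |b|\le n,\quad |a-b|\ge\tfrac12. \tag{2}
$$
Since $\varphi'$ is absolutely continuous, $D(a,b)$ is the integral of $\varphi''(s)\,|a-s|$ over the interval between $a$ and $b$. On the part of this interval within distance $\frac12$ of $a$ we have $\frac12\le|s|\le n$, and hence
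$$\varphi''(s)=p(p-1)\frac{|s|^{p-1}}{|s|}\ge\frac{(p-1)2^{1-r}}{n}=8\eta .$$
This part alone contributes at least $8\eta\int_0^{1/2}u\,du=\eta$, which proves (2).

*The construction.* Identify vertex $v$ with a point $(v,h_v)\in\mathbb Q^2$ such that $h_v\ge1$ and
$$R-\frac{\eta}{2k}\le F(v,h_v)\le R .$$
To find $h_v$, note that $(R-v^p)^{1/p}\in[n,R]$ and that $\varphi'\le rR^r$ on $[0,R]$. So it suffices to approximate this root from below to within $\eta/(2krR^r)$. This takes $O(\log n)$ bits and polynomial time.

Define $T$, $K$ and $P$ by (1) with $m=2$. As in Section 2, $P$ is unconditional and its inequalities can be computed in polynomial time. By convexity, every $x\in P$ has $F(x_i)\le R$ for all $i$. Consequently,
$$
\text{if $G$ has a $k$-clique, then}\quad kR-\eta/2\le\max_PF\le kR. \tag{3}
$$

*Recovering a clique.* Suppose that $x\in P$ and $F(x)>kR-\eta$. Let $v_i$ be an integer nearest to the absolute value of the first coordinate of $x_i$. We show that $v_1,\dots,v_k$ form a clique.

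Fix $i<j$ and let $z=(x_i,x_j)\in K\subseteq\mathbb R^4$. Every other block contributes at most $R$ to $F(x)$, so $F(z)>2R-\eta$. A linear function attains its maximum over $K$ on $T$, so some $t\in T$ satisfies $\nabla F(z)^{\mathsf T}(t-z)\ge0$. Then
$$
\sum_{l=1}^4D(t_l,z_l)=F(t)-F(z)-\nabla F(z)^{\mathsf T}(t-z)<\eta .
$$
Here $|t_1|$ and $|t_3|$ are adjacent vertices in $\{1,\dots,n\}$, and $|z_1|,|z_3|\le n$. Since $D\ge0$, estimate (2) gives $|t_1-z_1|<\frac12$ and $|t_3-z_3|<\frac12$. Hence $v_i=|t_1|$ and $v_j=|t_3|$ are adjacent.

*Conclusion.* Together with (3), this shows that $G$ has a $k$-clique if and only if $\max_PF\ge kR-\eta/2$. Part 1 follows from [7] and [4].

For part 2, take $\beta=\lceil4pkR/\eta\rceil=n^{O(1)}$. If $G$ has a $k$-clique, then by Bernoulli's inequality and (3), every $\beta$-approximation $\bar x$ satisfies
$$F(\bar x)\ge\Bigl(1-\frac p\beta\Bigr)\max_PF\ge kR-\frac\eta2-\frac\eta4>kR-\eta .$$
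So we can decide Clique by computing $\bar x$, reading off $v_1,\dots,v_k$, and testing whether they form a $k$-clique. An algorithm as in part 2 would do this in time $f(2k)\,n^{O(1)}$. ∎

## References

1. F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Nat. Acad. Sci. USA* 32 (1946), 331–332.
2. H. L. Bodlaender, P. Gritzmann, V. Klee and J. van Leeuwen. Computational complexity of norm-maximization. *Combinatorica* 10 (1990), 203–225.
3. J. Brakensiek and V. Guruswami. An algorithmic blend of LPs and ring equations for promise CSPs. *SODA 2019*; arXiv:1807.05194.
4. J. Chen, X. Huang, I. A. Kanj and G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. System Sci.* 72 (2006), 1346–1367.
5. A. Das, V. Froese, M. Grillo, D. Gupta, C. Hertrich, T. J. Logarajah, G. Loho, M. More and M. Stargalla. Parameterized complexity of $L_p$-Lipschitz constants for input convex neural networks and $L_p$-norm maximization over zonotopes. arXiv:2608.24865 (2026).
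6. P. Dewasurendra and S. Jayawardhana. Convex networks remain hard to certify: dimension-accuracy barriers for Lipschitz constants. arXiv:2608.16150 (2026).
7. R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theoret. Comput. Sci.* 141 (1995), 109–131.
8. A. Herrmann. Integer quadratic programming is W[1]-hard parameterized by the number of variables. arXiv:2608.17818 (2026).
9. L. G. Khachiyan. Polynomial algorithms in linear programming. *USSR Comput. Math. Math. Phys.* 20 (1980), 53–72.
10. C. Knauer, S. König and D. Werner. Fixed-parameter complexity and approximability of norm maximization. *Discrete Comput. Geom.* 53 (2015), 276–295; arXiv:1307.6414.
11. O. L. Mangasarian and T.-H. Shiau. A variable-complexity norm maximization problem. *SIAM J. Algebraic Discrete Methods* 7 (1986), 455–461.
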